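\documentclass[11pt, twoside, letterpaper]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cadlag}{c\`adl\`ag}
\newcommand{\naone}{\textup{NA}$_1$}
\newcommand{\NC}{\textup{NC}}
\newcommand{\CPS}{\textup{CPS}}
\newcommand{\NFLVR}{\textup{NFLVR}}
\newcommand{\bid}{\underline{S}}
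\newcommand{\ask}{\overline{S}}
\newcommand{\cc}[1]{[\![ #1 ]\!]}
\newcommand{\co}[1]{[\![ #1 [\![}
\newcommand{\oc}[1]{\,]\!] #1 ]\!]}
\newcommand{\oo}[1]{\,]\!] #1 [\![}

\begin{document}

\title[Classical arbitrage and filtration enlargements]{Classical arbitrage and arbitrary filtration enlargements in general financial models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the filtration enlargements that preserve classical absence of arbitrage in all markets with bid--ask spreads. Strictly consistent price systems survive in every \cadlag\ model if and only if the additional information never rules out a public event that the public still considers possible. Nothing is assumed about the form of the enlargement, and semimartingales need not be preserved. The same condition is equivalent to a uniform approximation of the immersion property under equivalent measures. For frictionless markets stopped at an arbitrary random time, we characterise the stability of \emph{No Free Lunch with Vanishing Risk} for \emph{all} semimartingale models, as well as for \emph{any fixed} continuous one.
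\end{abstract}

\maketitle

\section*{Introduction}

Does additional information create arbitrage? The question is basic to models of insider trading and of default risk, where prices are specified in a public filtration $\bF$ and trading takes place in a larger filtration $\bG$. For \emph{No Arbitrage of the First Kind} (\naone), Acciaio, Fontana and Kardaras \cite{AFK} answered it under progressive enlargement up to a random time, and under initial enlargement with the density hypothesis of \cite{Jac85}. See also \cite{ACDJ13} for the first setting, and \cite{Son15} for general enlargements of filtrations with a martingale representation property. Condition \naone\ tolerates riskless profits, however, and it does not provide a pricing measure. The present paper treats the classical conditions that do: \emph{No Free Lunch with Vanishing Risk} (NFLVR), and its counterpart under transaction costs, the existence of a strictly consistent price system.

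Our main result concerns an \emph{arbitrary} enlargement. Say that $\bG$ brings \emph{no new certainty} if a public event with positive conditional probability in $\bF$ always has positive conditional probability in $\bG$. This condition involves only null sets. We prove that it is necessary and sufficient for the stability of strictly consistent price systems in all \cadlag\ models, with any finite number of assets and at unchanged bid and ask prices. When it fails, one short sale of a single bounded asset is an arbitrage. When it holds, the amount of information is irrelevant: an agent who sees in advance a Brownian path having correlation $0.99$ with the one driving the market has no arbitrage under any positive level of proportional costs, although the driving noise is not a semimartingale for that agent.

Behind this lies a statement about filtrations. If two nested filtrations agree on what is possible, then after an equivalent change of measure they agree on the probabilities of any finite collection of events to any prescribed precision, \emph{almost surely and uniformly in time}. More generally, every local martingale of $\bF$ lies within any prescribed adapted distance of a local martingale of $\bG$ under an equivalent measure.

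For progressive enlargement up to a random time $\tau$ we also solve the frictionless problem. The answer involves the stopping time $\eta$ of \cite{AFK} and one further object, the last time $g$ at which the dual optional projection of $\tau$ increases. NFLVR is stable for all models if and only if $\eta$ is infinite and $g$ is an $\bF$-stopping time. In that case a single equivalent measure makes all public martingales, stopped at $\tau$, into $\bG$-martingales. For a fixed model that does not jump at $\eta$, we give a necessary and sufficient condition expressed in $\bF$ alone. We do not obtain a frictionless criterion for arbitrary enlargements. We do show that no fixed number of assets suffices to test that property.

Earlier results on classical arbitrage are of two kinds. Sufficient conditions for NFLVR include equivalence of the conditional laws under initial enlargement \cite{GP98}, and strict positivity of the Az\'ema supermartingale under progressive enlargement \cite{Kre17,CY22}. Exact criteria, and constructions of arbitrage, rely on market completeness \cite{CJN12,CCF20}, on honest times in complete markets \cite{FJS,ACDJ14}, on discrete information \cite{CRT18}, or on discrete time \cite{CD17}. Our condition is a dynamic form of qualitative independence \cite{Ren70}. Conditions of this type, imposed at $\bF$-predictable times only, appear in \cite{CD17,Son15}.

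Constructing a consistent price system by multiplying one-step densities along a sequence of exit times is an idea of Guasoni, R\'asonyi and Schachermayer \cite{GRS08}, developed further in \cite{BPS15,RS18}. In those works the uniform bound comes from continuity of paths. With jumps, \cite{RS18} obtains approximation of sticky processes in $\mathbb{L}^p$ and points out the difficulty of approximation in the supremum norm. The new ingredient here is a one-step density which controls \emph{all} intermediate conditional expectations in the presence of unbounded jumps, including jumps that are totally inaccessible in $\bF$ and accessible in $\bG$.

Section~\ref{sec:main} describes the framework, states the results and gives examples. Section~\ref{sec:gen} contains the proofs for arbitrary enlargements, and Section~\ref{sec:prog} those for progressive enlargements.

\section{Main Results}\label{sec:main}

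\subsection{Probabilistic set-up}
Fix $T\in(0,\infty)$ and a complete probability space $(\Omega,\F,\PP)$. Let $\bF=(\F_t)_{t\in[0,T]}$ and $\bG=(\G_t)_{t\in[0,T]}$ satisfy the usual conditions, with $\F_t\subseteq\G_t$ for all $t$. Let $\tau\le T$ be a $\bG$-stopping time, the trading horizon of the informed agent. The case $\tau=T$ is included.

Martingales are taken \cadlag. A process $M$ is a local martingale if $M-M_0$ is localised by a nondecreasing sequence of stopping times eventually equal to $T$. Other stopping times may take the value $\infty$. Relations between random sets hold up to evanescence. We use projections, compensators and the section theorems as presented in \cite{HWY}.

\subsection{The market models}
A \emph{frictionless model} is a $d$-dimensional $\bF$-semimartingale $S$ with nonnegative components. As in \cite{AFK}, $\X(\bF,S)$ denotes the nonnegative processes $x+H\cdot S$, where $x\ge0$ and $H$ is $\bF$-predictable and $S$-integrable. An \emph{arbitrage} is an $X\in\X(\bF,S)$ with $X_0=1$, $X_T\ge1$ and $\PP[X_T>1]>0$. Condition \naone\ says that $\{X_T : X\in\X(\bF,S),\,X_0=1\}$ is bounded in probability. Condition $\NFLVR(\bF,S)$ is equivalent to \naone\ together with absence of arbitrage. It is also equivalent to the existence of $\QQ\sim\PP$ under which $S$ is an $\bF$-local martingale \cite{DS94,DS98}. When $S^\tau$ is a $\bG$-semimartingale, the same definitions apply to $(\bG,S^\tau)$.

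A \emph{bid--ask model} is a pair of $d$-dimensional $\bF$-adapted \cadlag\ processes with $0\le\bid^i\le\ask^i$ for all $i$. These need not be semimartingales.

\begin{defn}
A \textsl{strictly consistent price system} in $\bF$ is a pair $(\QQ,M)$, where $\QQ\sim\PP$ and $M$ is a $d$-dimensional local martingale on $(\Omega,\bF,\QQ)$ such that
\[
\inf_{t\in[0,T]}\ \min_{1\le i\le d}\ \min\big\{M^i_t-\bid^i_t,\ \ask^i_t-M^i_t\big\}>0\quad\text{a.s.}
\]
If one exists, we say that $\CPS(\bF)$ holds. Condition $\CPS(\bG,\tau)$ is defined in the same way, with $\bG$ and $(\bid^\tau,\ask^\tau)$ in place of $\bF$ and $(\bid,\ask)$.
\end{defn}

This is the no-arbitrage condition on which pricing under transaction costs rests; see \cite{CS06}. For one risky asset, \cite{GLR12} identifies it with a robust form of NFLVR.

\subsection{Main results under arbitrary filtration enlargement}
For $B\in\F_T$, define the martingales
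\[
m^B_t:=\PP[B\mid\F_t],\qquad q^B_t:=\EE[m^B_\tau\mid\G_t].
\]
When $\tau=T$, we have $q^B_t=\PP[B\mid\G_t]$. In general, $q^B_t=0$ means that the informed agent is sure that the public will have ruled out $B$ by time $\tau$.

\begin{defn}
Condition \NC\ (\textsl{no new certainty}) holds if
\[
\oc{0,\tau}\cap\{m^B_->0\}\subseteq\{q^B_->0\}\qquad\text{for every }B\in\F_T.
\]
\end{defn}

The left limits matter only in the presence of jumps.

\begin{prop}\label{prop:det}
Condition \NC\ holds if and only if both of the following are true:
\begin{enumerate}
\item for all $B\in\F_T$ and $t\in[0,T]$, $q^B_t>0$ a.s.\ on $\{m^B_t>0,\ t\le\tau\}$;
\item there are no $B\in\F_T$ and $\bG$-predictable time $\sigma$ with $\PP[\sigma<\infty]>0$ such that $0<\sigma\le\tau$ and $m^B_\sigma=0<m^B_{\sigma-}$ on $\{\sigma<\infty\}$.
\end{enumerate}
In particular, \NC\ reduces to (1) if all $\bF$-martingales are continuous.
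\end{prop}

Call an $\bF$-adapted \cadlag\ process $\eps$ a \emph{tolerance} if $\inf_{t\le T}\eps_t>0$ a.s. The following theorem is the main result of the paper.

\begin{thm}\label{thm:main}
The following statements are equivalent:
\begin{enumerate}
\item Condition \NC\ holds.
\item For every $d$, every $\R^d$-valued local martingale $M$ on $(\Omega,\bF,\PP)$ and every tolerance $\eps$, there exist $\QQ\sim\PP$ and a local martingale $\widetilde M$ on $(\Omega,\bG,\QQ)$ such that
\[
\widetilde M_\tau=M_\tau\qquad\text{and}\qquad|\widetilde M-M|\le\eps\ \text{ on }\cc{0,\tau}.
\]
\item For \emph{every} bid--ask model, $\CPS(\bF)$ implies $\CPS(\bG,\tau)$.
\item $\CPS(\bG,\tau)$ holds for the one-asset models $(\bid,\ask)=(1+m^B-c,\ 1+m^B+c)$, for all $B\in\F_T$ and $c\in(0,1)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
Suppose that \NC\ holds.
\begin{enumerate}
\item If $S$ is strictly positive and $\NFLVR(\bF,S)$ holds, then $((1-\lambda)S,(1+\lambda)S)$ satisfies $\CPS(\bG,\tau)$ for every $\lambda\in(0,1)$.
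\item Let $\tau=T$, let $(\QQ,M)$ be a strictly consistent price system in $\bF$, and let $\xi$ be a bounded $\F_T$-measurable random vector. For every $c>0$ there is a strictly consistent price system $(\QQ',M')$ in $\bG$ with
\[
\sup_{t\le T}\big|\EE_{\QQ'}[\xi\mid\G_t]-\EE_\QQ[\xi\mid\F_t]\big|\le c\quad\text{a.s.}
\]
\end{enumerate}
\end{cor}

By statement (2), under \NC\ the additional information does not narrow the range of consistent prices of a bounded public claim, except possibly at its endpoints.

\begin{rem}
The filtration $\bF$ is \emph{immersed} in $\bG$ if its martingales are $\bG$-martingales. Exact immersion under an equivalent measure is the classical criterion for NFLVR in complete markets \cite{CJN12}. For $\tau=T$, Theorem~\ref{thm:main} identifies \NC\ as the approximate form of that criterion. The approximate form is strictly weaker; see \S~\ref{ex:gauss} and \S~\ref{ex:assets}.
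\end{rem}

\subsection{Main results under progressive filtration enlargement}\label{sub:prog}
In this subsection $\tau$ is any random time with values in $[0,T]$; a general random time is first capped at $T$. Following \cite{AFK}, $\G_t$ consists of the events in $\F$ that agree on $\{\tau>t\}$ with an event in $\F_t$. Then $S^\tau$ is a $\bG$-semimartingale for every $\bF$-semimartingale $S$.

Let $Z_t=\PP[\tau>t\mid\F_t]$, and let $A$ be the dual $\bF$-optional projection of $\ind_{\cc{\tau,T}}$, with $A_{0-}=0$. Thus $Z_t=\EE[A_T-A_t\mid\F_t]$. Put $\zeta:=\inf\{t:Z_t=0\}$. Put $\eta:=\zeta$ on $\{\zeta>0,\ Z_{\zeta-}>0,\ \Delta A_\zeta=0\}$, and $\eta:=\infty$ elsewhere. By \cite[Theorem 1.7]{AFK}, \naone\ is stable for all models if and only if $\eta=\infty$ a.s. Classical arbitrage depends also on the random time
\[
g:=\inf\{t\in[0,T]:A_t=A_T\}.
\]
Since $\EE[A_T-A_\zeta]=0$, we have $g\le\zeta$. Equality holds a.s.\ exactly when $g$ is an $\bF$-stopping time, because in that case $Z_g=0$.

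We begin with a fixed model. The hypothesis on $\Delta S_\eta$ below is the one that ensures \naone\ in \cite[Theorem 1.4]{AFK}. It holds for every continuous $S$.

\begin{thm}\label{thm:fixed}
Suppose that $\NFLVR(\bF,S)$ holds and that $\PP[\eta<\infty,\ \Delta S_\eta\ne0]=0$. Let $\mathcal M$ be the set of $\QQ\sim\PP$ under which $S$ is an $\bF$-local martingale. Then $\NFLVR(\bG,S^\tau)$ holds if and only if, for every $t\in[0,T]$,
\begin{equation}\label{eq:fixed}
\operatorname*{ess\,sup}_{\QQ\in\mathcal M}\ \QQ[g>t\mid\F_t]=1\quad\text{a.s. on }\{Z_t>0\}.
\end{equation}
\end{thm}

In words, the claim that pays one unit if $A$ increases again must never be superhedgeable for less than one unit before $\zeta$. The next result deals with all models at once.

\begin{thm}\label{thm:all}
The following statements are equivalent:
\begin{enumerate}
\item For \emph{every} frictionless model, $\NFLVR(\bF,S)$ implies $\NFLVR(\bG,S^\tau)$.
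\item $\NFLVR(\bG,S^\tau)$ holds for every one-dimensional nonnegative local martingale $S$ on $(\Omega,\bF,\PP)$.
\item $g=\zeta$ and $\eta=\infty$ a.s.
\item There exists $\QQ\sim\PP$ such that $M^\tau$ is a martingale on $(\Omega,\bG,\QQ)$ for every martingale $M$ on $(\Omega,\bF,\PP)$.
\end{enumerate}
\end{thm}

Condition \NC\ can be read off from the same two times.

\begin{prop}\label{prop:NCprog}
Condition \NC\ holds if and only if $g=\zeta$ a.s.\ and $\eta$ is totally inaccessible in $\bF$, meaning that $\PP[\eta=\sigma<\infty]=0$ for every $\bF$-predictable time $\sigma$.
\end{prop}

\begin{rem}
Up to a random time, NFLVR is therefore stable for all models if and only if \naone\ is stable for all models and \NC\ holds. If $\tau$ is honest, then $A_T=A_\tau$ (see \cite{ACDJ14}), so that $g=\tau$. An honest time thus preserves NFLVR in all models only if it is a stopping time, in agreement with the arbitrages found in \cite{FJS,ACDJ14}.
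\end{rem}

\subsection{Examples}
The first example shows how much information \NC\ allows. The second shows that \NC\ is not sufficient for frictionless markets under general enlargements. The third illustrates Theorem~\ref{thm:all}.

\subsubsection{An initial enlargement that destroys the semimartingale property}\label{ex:gauss}
Let $W$ and $W'$ be independent Brownian motions, let $\bF$ be generated by $W$, and take $\tau=T$ and $r\in(0,1)$. Let $\bG$ be the initial enlargement of $\bF$ with the \emph{entire path} of $J:=rW+\sqrt{1-r^2}\,W'$. Then $W=rJ+\sqrt{1-r^2}\,W''$, where $W''$ is a Brownian motion independent of $J$, and $\G_t$ is the completion of $\sigma(J)\vee\sigma(W''_s,\ s\le t)$. Since $J$ is $\G_0$-measurable and has infinite variation, $W$ is not a $\bG$-semimartingale.

Fix $t<T$ and $B\in\F_T$. Let $f$ be the indicator of the section of $B$ at $(W_s)_{s\le t}$, regarded as a function of the later increments of $W$. Then $q^B_t=(P_rf)(J_{t+\cdot}-J_t)$, where
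\[
P_rf(x)=\int f\big(rx+\sqrt{1-r^2}\,y\big)\,\mu(\ud y)
\]
and $\mu$ is Wiener measure. The operator $P_r$ is positivity improving \cite{Bor82}: $P_rf>0$ $\mu$-a.s.\ whenever $f\ge0$ and $\int f\,\ud\mu>0$. Here $\int f\,\ud\mu=m^B_t$, and $J_{t+\cdot}-J_t$ has law $\mu$ and is independent of $\F_t$. Hence \NC\ holds by Proposition~\ref{prop:det}. Every bid--ask model satisfying $\CPS(\bF)$ therefore satisfies $\CPS(\bG,T)$, however close $r$ is to one.

\subsubsection{An enlargement that preserves NFLVR for $d$ assets, but not for $d+1$}\label{ex:assets}
Fix $d\ge1$, $k:=d+2$, $\tau=T$, and times $0=t_0<t_1<\cdots\uparrow T$. Under $\PP_0$, let $\xi_1,y_1,\xi_2,y_2,\ldots$ be independent and uniform on $\{1,\ldots,k\}$. The filtration $\bF$ reveals $\xi_n$ at $t_n$, and $\bG$ also reveals $y_n$ at $t_{n-1}$. Let $R_0=1$. Let $R_n/R_{n-1}$ equal $1/2$ if $\xi_n=y_n$, and $a:=(k-1/2)/(k-1)>1$ otherwise. Put $\nu:=\inf\{n:R_n\ge2\}$ and $\PP:=\PP_0[\,\cdot\mid\nu<\infty]$. Under $\PP_0$ the coincidences $\{\xi_n=y_n\}$ are independent of $(\xi_n)_n$, so the $\xi_n$ remain independent and uniform under $\PP$.

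The $d+1$ assets $S^i:=1+\sum_n2^{-n}(\ind_{\{\xi_n=i\}}-1/k)\ind_{\cc{t_n,T}}$, $i<k$, are positive $\bF$-martingales. Since $R_n-R_{n-1}=R_{n-1}(1/2-a)(\ind_{\{\xi_n=y_n\}}-1/k)$, the informed agent can replicate $R$ up to step $\nu$. This is an arbitrage.

Now let $S$ be any model with $d$ assets and an equivalent local martingale measure $\QQ^0$ in $\bF$. It moves only at the times $t_n$. Given $\xi_1,\ldots,\xi_{n-1}$, consider the probability vectors for $\xi_n$ under which $\Delta S_{t_n}$ has mean zero. They form a polytope that contains a strictly positive vector and has dimension at least $k-1-d=1$. This polytope has a point with a zero coordinate, say the $i$th. Hence it contains strictly positive vectors whose $i$th coordinate is arbitrarily small.

Define $\QQ$ as follows. For $n\le\nu$, draw $\xi_n$ from such a vector and, conditionally independently, draw $y_n$ from a strictly positive vector concentrated mostly on $i$. Do this so that the bounded increments of $\log R$ have conditional means bounded below by a positive constant. Then $\nu<\infty$ a.s. After step $\nu$, let the $\xi_n$ follow their conditional law under $\QQ^0$, with independent uniform $y_n$. Both $\QQ$ and $\PP$ charge each of the countably many histories up to $\nu$, and their conditional laws thereafter are equivalent. Thus $\QQ\sim\PP$, and by construction $S$ is a local martingale on $(\Omega,\bG,\QQ)$. So NFLVR is stable for all models with $d$ assets. In particular \NC\ holds, by statement (4) of Theorem~\ref{thm:main}.

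\subsubsection{A random time whose Az\'ema supermartingale vanishes before $T$}
In a Brownian filtration, let $\vartheta$ be the hitting time of level $1$, capped at $T$. Let $\tau:=U\vartheta$, where $U$ is uniform on $[0,1]$ and independent of $\F_T$. Then $A=\int_0^{\cdot\wedge\vartheta}\EE[1/\vartheta\mid\F_s]\,\ud s$, so that $g=\zeta=\vartheta$. Since $Z$ is continuous, $\eta=\infty$. By Theorem~\ref{thm:all}, NFLVR is stable for all models, although $Z$ reaches zero before $T$ with positive probability.

\section{Classical Arbitrage in Arbitrarily Enlarged Filtrations}\label{sec:gen}

This section proves Proposition~\ref{prop:det}, Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. The main work is in \S~\ref{sub:step}.

\subsection{Results regarding condition \NC}
We use repeatedly that a nonnegative martingale stays at zero once it, or its left limit, vanishes.

\begin{lem}\label{lem:NC}
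The following hold:
\begin{enumerate}
\item The sets $\{m^B>0\}$, $\{m^B_->0\}$ and $\{q^B_->0\}$, and hence condition \NC, are invariant under equivalent changes of probability.
\item Under \NC, $\cc{0,\tau}\cap\{m^B>0\}\subseteq\{q^B>0\}$ for every $B\in\F_T$.
\item If \NC\ fails, there are $B\in\F_T$, $c\in(0,1)$ and a $\bG$-predictable time $\sigma$ with $\PP[\sigma<\infty]>0$ such that, on $\{\sigma<\infty\}$,
\[
0<\sigma\le\tau,\qquad m^B_{\sigma-}>2c,\qquad q^B_{\sigma-}=0,\qquad m^B_\tau=0.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For a nonnegative integrable $\xi$ and a $\sigma$-field $\mathcal H$, the event $\{\EE[\xi\mid\mathcal H]>0\}$ is, up to null sets, the smallest $\mathcal H$-measurable event containing $\{\xi>0\}$. By the section theorems, the positivity sets of a nonnegative martingale and of its left limit therefore depend only on the null sets and on the event where its terminal value is positive. Applying this to $m^B$, and then to $q^B$, gives (1).

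If $t\le\tau$ and $m^B_t>0=q^B_t$, then $m^B_\tau=q^B_T=0$, so $t<\tau$. By right-continuity, all times slightly larger than $t$ then violate \NC. This proves (2). Statement (3) follows from the predictable section theorem, applied to $\oc{0,\tau}\cap\{m^B_->2c,\ q^B_-=0\}$ for small $c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
Condition \NC\ implies (1), by Lemma~\ref{lem:NC}(2). If $B$ and $\sigma$ violate (2), then $m^B_\tau=0$ on $\{\sigma<\infty\}\in\G_{\sigma-}$. So $q^B_{\sigma-}=0$ there, and \NC\ fails.

Conversely, suppose that \NC\ fails, and take $B$ and $\sigma$ from Lemma~\ref{lem:NC}(3). If $m^B_\sigma=0$ a.s.\ on $\{\sigma<\infty\}$, then (2) fails. Otherwise, with positive probability, $m^B_\sigma>0=m^B_\tau$ and hence $\sigma<\tau$. Then (1) fails at some rational time.
\end{proof}

\subsection{A one-step change of measure}\label{sub:step}
Consider a public martingale that stays small until a stopping time $\rho'$, where it may make a large jump. Under \NC, the informed agent can condition on each cell of a countable public partition and mix the results with public weights. This gives the martingale the right mean at the starting time. It gives no control afterwards, since the agent may come to regard the jump as almost certain.

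We therefore accept the jump only with a probability $\theta$ roughly inversely proportional to its size. With probability $1-\theta$ we return to the instant before $\rho'$ and impose the public weights again. The weights are tilted beforehand so that these returns leave the mean unchanged. The proof implements this scheme on the original space, through a fixed-point equation for a compensator.

\begin{lem}\label{lem:step}
Suppose that \NC\ holds. Let $\rho\le\rho'\le T$ be $\bF$-stopping times with $\rho<\rho'$ on $\{\rho<T\}$, and let $0<\gamma\le\delta$ be constants. Let $N$ be an $\R^d$-valued $\bF$-martingale, stopped at $\rho'$, with $N=0$ on $\cc{0,\rho}$ and $|N|\le\delta$ on $\co{0,\rho'}$. Let $V$ be a nonnegative $\bF$-martingale. Put
\[
E:=\{\rho<\rho'\le\tau\},\qquad E':=\{\rho<\tau<\rho'\}.
\]
Then there is a $\G_{\rho'\wedge\tau}$-measurable $Y>0$, with $Y=1$ on $\{\tau\le\rho\}$, $\EE[Y\mid\G_\rho]=1$ and $\EE[Y|N_\tau|]<\infty$, such that:
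\begin{enumerate}
\item $|\EE[YN_\tau\mid\G_t]|\le6\delta\,\EE[Y\mid\G_t]$ on $\{\rho\le t<\rho'\wedge\tau\}$, for all $t$;
\item $|\EE[YN_\tau\mid\G_\rho]|\le2\gamma+3\delta\,\EE[Y\ind_{E'}\mid\G_\rho]$;
\item $\EE[YV_{\rho'}\ind_E\mid\G_\rho]\le V_\rho+\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
We may stop $V$ at $\rho'$. Note that $\rho'>0$, and that $\{\rho<\tau\}$ is the disjoint union of $E$ and $E'$.

\emph{Step 1: the public weights.} Let $k:=\lceil|N_{\rho'}|/\delta\rceil$, an integrable integer-valued random variable, and put $\theta:=1/(1+k)$. Let $\Lambda$ be the $\bF$-compensator of $k\ind_{\cc{\rho',T}}$, and let $e:=1/\mathcal E(\Lambda)$ be the reciprocal of its stochastic exponential. The process $e$ is $\bF$-predictable, nonincreasing, $(0,1]$-valued and constant after $\rho'$, and $\ud e=-e\,\ud\Lambda$. Put $\varpi:=e_{\rho'}/\theta$. For an $\bF$-martingale $X$ stopped at $\rho'$, define
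\[
X^\sharp:=\theta X_{\rho'}+(1-\theta)X_{\rho'-}.
\]
We claim that $\varpi X^\sharp=e_{\rho'}(X_{\rho'}+kX_{\rho'-})$ is integrable and that
\begin{equation}\label{eq:tilt}
\EE[\varpi X^\sharp\mid\F_t]=e_tX_t\quad\text{on }\{t<\rho'\}.
\end{equation}
By linearity we may assume $X\ge0$. The predictable projection of the constant process $X_T$ is $X_-$. Hence, on $\{t<\rho'\}$,
\[
\EE[ke_{\rho'}X_{\rho'-}\mid\F_t]=\EE\Big[\int_{(t,T]}e_sX_{s-}\,\ud\Lambda_s\ \Big|\ \F_t\Big]=\EE[X_T(e_t-e_T)\mid\F_t],
\]
which proves the claim.

Let $U_t:=\EE[1+k\mid\F_t]$, so that $\theta U_{\rho'}=1$. Choose a countable $\F_{\rho'}$-measurable partition $(B_j)$ of $\Omega$ such that, on each cell, $k$ is constant and each of $N^\sharp$, $U^\sharp$, $V^\sharp$ oscillates by at most $\gamma\theta/2$. A \emph{step variable} is one of the form $\varphi=\sum_j\varphi_j\ind_{B_j}$; for instance, $\theta$ is one. For $X\in\{N,U,V\}$, let $X^\flat$ be a step variable that equals, on each cell, one of the values taken there by $X^\sharp$. Then
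\begin{equation}\label{eq:flat}
|X^\flat-X^\sharp|\le\gamma\theta/2,\qquad|N^\flat|\le2\delta,\qquad U^\flat\ge0,\qquad V^\flat\ge0.
\end{equation}
Define $w^j_t:=\EE[\varpi\ind_{B_j}\mid\F_t]/e_t$ and $w(\varphi):=\sum_j\varphi_jw^j$. By \eqref{eq:tilt}, \eqref{eq:flat} and dominated convergence for optional projections,
\begin{equation}\label{eq:w}
w(1)=1\quad\text{and}\quad|w(X^\flat)-X|\le\tfrac\gamma2\,w(\theta)\qquad\text{on }\co{0,\rho'},\ \text{ for }X\in\{N,U,V\}.
\end{equation}
Using predictable projections, the same relations hold on $\oc{0,\rho'}$ for $w_-(\varphi):=\sum_j\varphi_jw^j_-$ and $X_-$.

\emph{Step 2: imposing the weights in $\bG$.} Write $m^j:=m^{B_j}$ and $q^j:=q^{B_j}$. Since $\varpi$ is bounded on $B_j$, the process $ew^j$ is dominated by a multiple of $m^j$. By \NC\ and Lemma~\ref{lem:NC}(2), we therefore have $q^j>0$ on $\cc{0,\tau}\cap\{w^j>0\}$, and $q^j_->0$ on $\oc{0,\tau}\cap\{w^j_->0\}$. This is the only use of \NC. Below, $0/0=0$ and $0\cdot\infty=0$.

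Let $C$ be an integrable, nondecreasing, \cadlag\ and $\bG$-predictable process, null at $0$, with $\ud C$ carried by $\oc{\rho,\rho'\wedge\tau}$. For $t\ge\rho$ and a step variable $\varphi\ge0$, set
\[
a^j_t:=\frac{w^j_\rho}{q^j_\rho}\,\ind_{\{\rho<\tau\}}+\int_{(\rho,t]}\frac{w^j_{s-}}{q^j_{s-}}\,\ud C_s,\qquad R(\varphi):=\sum_j\varphi_j\,m^j_\tau\,a^j_T,\qquad\pi_t(\varphi):=\sum_j\varphi_j\,q^j_t\,a^j_t.
\]
The random variable $R(\varphi)$ is $\G_{\rho'\wedge\tau}$-measurable and vanishes on $\{\tau\le\rho\}$. On $E$ we have $m^j_\tau=\ind_{B_j}$, so that $R(\varphi)=\varphi R(1)$ there. The $\bG$-predictable projection of the constant process $m^j_\tau$ is $q^j_-$. Hence, for every $\bG$-stopping time $\sigma$ with $\rho\le\sigma\le T$,
\begin{equation}\label{eq:key}
\EE[R(\varphi)\mid\G_\sigma]=\pi_\sigma(\varphi)+\EE\Big[\int_{(\sigma,T]}w_{s-}(\varphi)\,\ud C_s\ \Big|\ \G_\sigma\Big],\qquad\pi_\rho(\varphi)=w_\rho(\varphi)\ind_{\{\rho<\tau\}}.
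\end{equation}
In particular, $\EE[R(1)]=\PP[\rho<\tau]+\EE[C_T]<\infty$. The definitions and \eqref{eq:key} therefore extend by linearity to bounded vector-valued $\varphi$.

\emph{Step 3: the fixed point.} We construct $C$ so that
\begin{equation}\label{eq:fix}
C\text{ is the }\bG\text{-compensator of }(1-\theta)R(1)\ind_E\,\ind_{\cc{\rho',T}}.
\end{equation}
Let $C^0:=0$ and $R^{-1}:=0$. Given $C^i$, let $R^i$ be built from it as in Step 2, and let $C^{i+1}$ be the $\bG$-compensator of $(1-\theta)R^i(1)\ind_E\ind_{\cc{\rho',T}}$. By induction, every $C^i$ is as required in Step 2, $\ud C^i\le\ud C^{i+1}$, and $R^i(\varphi)\le R^{i+1}(\varphi)$ for $\varphi\ge0$.

Fix $\Gamma\in\G_\rho$ with $\Gamma\subseteq\{\rho<\tau\}$. For $\varphi\ge0$, \eqref{eq:key} gives
\begin{equation}\label{eq:iter}
\EE[R^i(\varphi);\Gamma]=\EE[w_\rho(\varphi);\Gamma]+\EE[(1-\theta)R^{i-1}(1)\,w_{\rho'-}(\varphi);\Gamma\cap E].
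\end{equation}
Take $\varphi=1$, and use $R^{i-1}(1)\le R^i(1)$ and $R^i(\theta)\le R^i(1)-(1-\theta)R^i(1)\ind_E$. This yields
\begin{equation}\label{eq:mass}
\EE[R^i(\theta);\Gamma]\le\PP[\Gamma].
\end{equation}
Next let $X\in\{U,V\}$, and put $x_i:=\EE[(1-\theta)R^i(1)X_{\rho'-};\Gamma\cap E]$. By \eqref{eq:w}, and by \eqref{eq:iter} for $\varphi=X^\flat$ and for $\varphi=\theta$,
\[
\EE[R^i(X^\flat);\Gamma]\le\EE[X_\rho;\Gamma]+x_{i-1}+\tfrac\gamma2\,\EE[R^i(\theta);\Gamma].
\]
On the other hand, \eqref{eq:flat} gives $R^i(X^\flat)\ge R^i(1)X^\sharp\ind_E-\frac\gamma2R^i(\theta)$. With \eqref{eq:mass}, we obtain
\[
\EE[\theta R^i(1)X_{\rho'};\Gamma\cap E]+x_i\le\EE[X_\rho+\gamma;\Gamma]+x_{i-1}.
\]
By induction every $x_i$ is finite. Since $x_{i-1}\le x_i$, it follows that
\begin{equation}\label{eq:lyap}
\EE[\theta R^i(1)X_{\rho'};\Gamma\cap E]\le\EE[X_\rho+\gamma;\Gamma].
\end{equation}
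For $X=U$ and $\Gamma=\{\rho<\tau\}$, this gives $\EE[C^{i+1}_T]\le\EE[R^i(1);E]\le\EE[1+k]+\gamma$. So $\ud C^i$ increases, and converges in total variation a.s., to a measure $\ud C$ of the type considered in Step 2. By monotone convergence, $R^i(\varphi)\uparrow R(\varphi)$ for $\varphi\ge0$, and \eqref{eq:fix} holds.

\emph{Step 4: the estimates.} Define
\[
Y:=\theta R(1)\ind_E+R(1)\ind_{E'}+\ind_{\{\tau\le\rho\}}.
\]
We have $\sum_jm^j_\tau=1$. On $\{\rho<\tau,\ m^j_\tau>0\}$ we have $m^j_\rho>0$, hence $w^j_\rho>0$ and $a^j_T>0$. Thus $Y>0$. Moreover, $R(\theta)\le Y$ and $Y|N_\tau|\le\delta R(1)$. Statement (3) follows from \eqref{eq:lyap} with $X=V$.

Let $\sigma\ge\rho$ be a $\bG$-stopping time, and work on $\{\sigma<\rho'\wedge\tau\}$. By \eqref{eq:key} and \eqref{eq:fix}, for bounded $\varphi$,
\begin{equation}\label{eq:balance}
\EE\big[R(\varphi)-(1-\theta)R(1)\,w_{\rho'-}(\varphi)\ind_E\ \big|\ \G_\sigma\big]=\pi_\sigma(\varphi).
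\end{equation}
Taking $\varphi=1$ gives $\EE[Y\mid\G_\sigma]=\pi_\sigma(1)$, and in particular $\EE[Y\mid\G_\rho]=1$. Taking $\varphi=\theta$ gives
\[
\EE[(1-\theta)R(1)\,w_{\rho'-}(\theta)\ind_E\mid\G_\sigma]\le\EE[R(\theta)\mid\G_\sigma]\le\EE[Y\mid\G_\sigma].
\]
Now take $\varphi=N^\flat$. By \eqref{eq:w} and the last display, replacing $w_{\rho'-}(N^\flat)$ by $N_{\rho'-}$ changes the left side of \eqref{eq:balance} by at most $\frac\gamma2\EE[Y\mid\G_\sigma]$. On $E$,
\[
R(N^\flat)-(1-\theta)R(1)N_{\rho'-}=YN_\tau+R(1)(N^\flat-N^\sharp),
\]
and the last term has norm at most $\gamma Y/2$. On $E'$ we have $|R(N^\flat)-YN_\tau|\le3\delta Y$. Altogether,
\[
\big|\EE[YN_\tau\mid\G_\sigma]-\pi_\sigma(N^\flat)\big|\le\gamma\,\EE[Y\mid\G_\sigma]+3\delta\,\EE[Y\ind_{E'}\mid\G_\sigma].
\]
Since $|\pi_\sigma(N^\flat)|\le2\delta\,\pi_\sigma(1)=2\delta\,\EE[Y\mid\G_\sigma]$, the choice $\sigma=\rho\vee t$ proves (1). For $\sigma=\rho$, \eqref{eq:w} and $N_\rho=0$ give $|\pi_\rho(N^\flat)|\le\gamma/2$. This proves (2) on $\{\rho<\tau\}$; on the complement, $N_\tau=0$.
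\end{proof}

\subsection{Consistent price systems in the enlarged filtration}
We now multiply the one-step densities. The auxiliary martingale $V$ prevents any loss of mass in the product.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1)~$\Rightarrow$~(2). Let $\delta_t$ be the largest number $2^{-l}$, $l\in\{0,1,\ldots\}$, that is strictly smaller than $\frac1{12}\inf_{s\le t}\eps_s$. The process $\delta$ is $\bF$-adapted, right-continuous, nonincreasing and strictly positive, and it has finitely many jumps on each path. Let $(T_l)$ localise $M$. Put $\rho_0:=0$ and
\[
\rho_{n+1}:=T\wedge\min\{T_l:T_l>\rho_n\}\wedge\inf\big\{t>\rho_n:|M_t-M_{\rho_n}|\ge\delta_{\rho_n}\text{ or }\delta_t\ne\delta_{\rho_n}\big\}.
\]
Then $\rho_n<\rho_{n+1}$ on $\{\rho_n<T\}$. Since $M$ is \cadlag, $\nu:=\min\{n:\rho_n=T\}$ is a.s.\ finite. Choose a positive nondecreasing sequence $f(n)\to\infty$ with $\EE[f(\nu)]<\infty$, and let $V_t:=\EE[f(\nu)\mid\F_t]$.

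Split $\{\rho_n<T\}$ into countably many events $\Gamma\in\F_{\rho_n}$, on each of which $\delta_{\rho_n}$ and $\min\{l:T_l>\rho_n\}$ are constant. Each $\ind_\Gamma(M^{\rho_{n+1}}-M^{\rho_n})$ is a martingale. Apply Lemma~\ref{lem:step} to it, between $\rho_n$ and $\rho_{n+1}$, with $\delta$ the value of $\delta_{\rho_n}$ on $\Gamma$ and $\gamma=2^{-n}\delta$. Pasting the resulting densities gives $Y_n>0$, measurable for $\G_{\rho_{n+1}\wedge\tau}$, with $\EE[Y_n\mid\G_{\rho_n}]=1$ and $Y_n=1$ on $\{\tau\le\rho_n\}$.

The products $\Pi_n:=Y_0\cdots Y_{n-1}$ form a martingale for $(\G_{\rho_n})_n$. They are eventually constant, with limit $\Pi_\infty>0$. Iterating statement (3) of Lemma~\ref{lem:step} gives
\[
\EE[\Pi_nV_{\rho_n};\rho_n<\tau]\le\EE[f(\nu)]+2.
\]
On $\{\rho_n<T\}=\{\nu>n\}$ we have $V_{\rho_n}\ge f(n)$, so $\EE[\Pi_n;\rho_n<\tau]\to0$. Therefore $\EE[\Pi_\infty]\ge\EE[\Pi_n;\rho_n\ge\tau]\to1$, and $\ud\QQ:=\Pi_\infty\,\ud\PP$ defines a probability $\QQ\sim\PP$.

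Let $\xi_n:=M_{\rho_{n+1}\wedge\tau}-M_{\rho_n\wedge\tau}$. By Bayes' rule and Lemma~\ref{lem:step}, $\EE_\QQ[|\xi_n|\mid\G_{\rho_n}]<\infty$ a.s. So the conditional expectations of $\xi_n$ from time $\rho_n$ onwards are well defined. Put $b_n:=\EE_\QQ[\xi_n\mid\G_{\rho_n}]$, which vanishes on $\{\tau\le\rho_n\}$. Statements (1) and (2) of the lemma become
\begin{align}
|\EE_\QQ[\xi_n\mid\G_t]|&\le6\delta_{\rho_n}\qquad\text{on }\{\rho_n\le t<\rho_{n+1}\wedge\tau\},\label{eq:inter}\\
|b_n|&\le\delta_{\rho_n}\big(2^{1-n}+3\,\QQ[\rho_n<\tau<\rho_{n+1}\mid\G_{\rho_n}]\big).\label{eq:drift}
\end{align}
The events $\{\rho_n<\tau<\rho_{n+1}\}$ are disjoint, so $\EE_\QQ[\sum_n|b_n|]\le7$. Define
\[
\widetilde M_t:=M_0+\EE_\QQ\Big[\sum_nb_n\ \Big|\ \G_t\Big]+\sum_n\ind_{\{\rho_n\le t\}}\big(\EE_\QQ[\xi_n\mid\G_t]-b_n\big).
\]
Each term of the last sum is a local martingale on $(\Omega,\bG,\QQ)$, and only finitely many terms remain after stopping at any $\rho_n$. Thus $\widetilde M$ is a local martingale. For $t\ge\tau$ it equals $M_0+\sum_n\xi_n=M_\tau$. On $\{\rho_n\le t<\rho_{n+1}\wedge\tau\}$,
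\[
\widetilde M_t-M_t=(M_{\rho_n}-M_t)+\EE_\QQ[\xi_n\mid\G_t]+\EE_\QQ\Big[\sum_{i>n}b_i\ \Big|\ \G_t\Big].
\]
On this event, $\delta_{\rho_i}\le\delta_{\rho_n}=\delta_t$ for $i>n$. By the definition of $\rho_{n+1}$, \eqref{eq:inter} and \eqref{eq:drift}, the three terms have norms at most $\delta_t$, $6\delta_t$ and $5\delta_t$. Hence $|\widetilde M_t-M_t|\le12\delta_t\le\eps_t$. By right-continuity, this holds on all of $\cc{0,\tau}$.

(1)~$\Rightarrow$~(3). Let $(\QQ,M)$ be a strictly consistent price system in $\bF$. By Lemma~\ref{lem:NC}(1), \NC\ holds under $\QQ$, and therefore so does (2). Apply it with the tolerance
\begin{equation}\label{eq:tol}
\eps:=\tfrac12\min_i\min\big\{M^i-\bid^i,\ \ask^i-M^i\big\}.
\end{equation}
The resulting measure, together with $\widetilde M^\tau$, is a strictly consistent price system for the stopped model in $\bG$.

(3)~$\Rightarrow$~(4) holds because $(\PP,1+m^B)$ is a strictly consistent price system in $\bF$. For (2)~$\Rightarrow$~(4), take $M=1+m^B$ and $\eps=c/2$.

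(4)~$\Rightarrow$~(1). Suppose that \NC\ fails, and take $B$, $c$ and $\sigma$ from Lemma~\ref{lem:NC}(3). On $\{\sigma<\infty\}$, the corresponding model satisfies
\[
\bid_{\sigma-}>1+c=\ask_\tau.
\]
Selling short just before $\sigma$ and buying back at $\tau$ is thus an arbitrage. A strictly consistent price system $(\QQ,\widetilde M)$ in $\bG$ would give a bounded martingale with $\widetilde M_{\sigma-}>\widetilde M_\tau$ on $\{\sigma<\infty\}\in\G_{\sigma-}$. This contradicts $\EE_\QQ[\widetilde M_\tau\mid\G_{\sigma-}]=\widetilde M_{\sigma-}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A strictly positive local martingale has a strictly positive infimum on $[0,T]$. So, in (1), $S$ and any of its equivalent local martingale measures form a strictly consistent price system in $\bF$, and Theorem~\ref{thm:main}(3) applies.

For (2), apply Theorem~\ref{thm:main}(2) under $\QQ$ to $(M,\EE_\QQ[\xi\mid\F_\cdot])$. Use as tolerance the minimum of $c$ and \eqref{eq:tol}. The second component of the approximation is a bounded local martingale with terminal value $\xi$, so it equals $\EE_{\QQ'}[\xi\mid\G_\cdot]$.
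\end{proof}

\section{Classical Arbitrage in Progressively Enlarged Filtrations}\label{sec:prog}

We return to the setting of \S~\ref{sub:prog}. The following standard facts will be used; see \cite[Ch.~IV]{Jeu80}. Every $\bG$-predictable process agrees on $\oc{0,\tau}$ with an $\bF$-predictable process, which can be taken with the same bound. For every $\bG$-stopping time $\sigma$ there is an $\bF$-stopping time $\sigma'$ with $\sigma\wedge\tau=\sigma'\wedge\tau$. Finally, the $\bF$-predictable projection of $\ind_{\oc{0,\tau}}$ is $Z_-$ on $\oc{0,T}$. In particular, $\ud A$ does not charge $\oc{0,T}\cap\{Z_-=0\}$.

\subsection{Results regarding the random time $g$}
For $t\in[0,T]$, define the $\bF$-stopping time $D_t:=\inf\{s>t:A_s>A_t\}$. Note that $\{D_t\le T\}=\{A_T>A_t\}=\{g>t\}$.

\begin{lem}\label{lem:g}
Let $t\in[0,T]$. Then:
\begin{enumerate}
\item $D_t\le\tau$ a.s.\ on $\{\tau>t\}$;
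\item for $B\in\F_T$, $m^B_\tau=0$ a.s.\ on $\{\tau>t\}$ if and only if $B\subseteq\{g\le t\}$ a.s.
\end{enumerate}
In particular, $g$ is invariant under equivalent changes of probability.
\end{lem}

\begin{proof}
The optional set $\oo{t,D_t}$ is not charged by $\ud A$, which gives (1). Statement (2) follows from
\[
\EE[m^B_\tau;\tau>t]=\EE\Big[\int_{(t,T]}m^B_s\,\ud A_s\Big]=\EE[A_T-A_t;B].
\]
By (2) and Lemma~\ref{lem:NC}(1), the event $\{g\le t\}$ depends on $\PP$ only through its null sets.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:NCprog}]
Fix $B\in\F_T$, and let $r\ge0$ be $\bF$-predictable with $q^B_-=r$ on $\oc{0,\tau}$. Let $\sigma>0$ be an $\bF$-predictable time, and let $\Gamma\in\F_{\sigma-}$ with $\Gamma\subseteq\{\sigma\le T\}$. Since $\{\sigma\le\tau\}\in\G_{\sigma-}$,
\[
\EE[r_\sigma Z_{\sigma-};\Gamma]=\EE[q^B_{\sigma-};\Gamma\cap\{\sigma\le\tau\}]=\EE[m^B_\tau;\Gamma\cap\{\sigma\le\tau\}]=\EE[A_T-A_{\sigma-};\Gamma\cap B].
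\]
Thus $r_\sigma Z_{\sigma-}=\EE[(A_T-A_{\sigma-})\ind_B\mid\F_{\sigma-}]$ on $\{\sigma\le T\}$.

An $\bF$-predictable subset of $\oc{0,T}$ has evanescent intersection with $\oc{0,\tau}$ if and only if it has evanescent intersection with $\{Z_->0\}$. Apply this to $\{m^B_->0,\ r=0\}$ and use the predictable section theorem. We find that \NC\ holds if and only if, for all such $\sigma$ and $B$,
\[
\EE[(A_T-A_{\sigma-})\ind_B\mid\F_{\sigma-}]>0\quad\text{on }\{\sigma\le T,\ Z_{\sigma-}>0,\ \PP[B\mid\F_{\sigma-}]>0\}.
\]
The choice $B=\{\sigma\le T,\ A_T=A_{\sigma-}\}$ shows that this is equivalent to
\begin{equation}\label{eq:NCprog}
A_T>A_{\sigma-}\ \text{ a.s. on }\{\sigma\le T,\ Z_{\sigma-}>0\},\quad\text{for all $\bF$-predictable }\sigma>0.
\end{equation}
Assume \eqref{eq:NCprog}. Deterministic times $\sigma$ give $g\ge\zeta$. On $\{\sigma=\eta<\infty\}$ we have $Z_{\sigma-}>0$ and $A_T=A_{\sigma-}$, so this event is null. Conversely, suppose $g=\zeta$. If $Z_{\sigma-}>0$ and $A_T=A_{\sigma-}$, then $\sigma\le\zeta=g\le\sigma$ and $\Delta A_\sigma=0$; that is, $\sigma=\eta$. So \eqref{eq:NCprog} holds when $\eta$ is totally inaccessible.
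\end{proof}

\subsection{Condition NFLVR in the progressively enlarged filtration}
We need two published results. First, by \cite[Theorem 1.1]{Kar15}, there are an $\bF$-adapted, right-continuous, nondecreasing, $[0,1]$-valued process $K$ and a nonnegative $\bF$-local martingale $L$ with $L_0=1$, such that
\begin{equation}\label{eq:KL}
Z=L(1-K),\qquad\ud A=L\,\ud K,\qquad\ind_{\{L=0\}}\,\ud K=0.
\end{equation}
Moreover, $L>0$ on $\cc{0,\tau}$.

Second, suppose that $S$ is a local martingale on $(\Omega,\bF,\PP)$ that does not jump at $\eta$. Then the proof of \cite[Theorem 1.4]{AFK} constructs a nondecreasing adapted process $I\ge1$ such that $I/L^\tau$ and $IS^\tau/L^\tau$ are local martingales on $(\Omega,\bG,\PP)$. Consequently \naone\ holds for $(\bG,S^\tau)$, and
\begin{equation}\label{eq:defl}
X/L^\tau\text{ is a supermartingale on }(\Omega,\bG,\PP)\text{ for every }X\in\X(\bG,S^\tau).
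\end{equation}
We also recall from \cite[Lemma 2.6]{AFK} and its proof that $\eta$ and $\{Z>0\}$ are invariant under equivalent changes of probability.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Suppose that \eqref{eq:fixed} fails at some $t$, and write $D:=D_t$. By the optional decomposition theorem \cite{FK98}, $\Phi_s:=\operatorname*{ess\,sup}_{\QQ\in\mathcal M}\QQ[g>t\mid\F_s]$ has a \cadlag\ version, and $\Phi-H\cdot S$ is nonincreasing for some $\bF$-predictable and $S$-integrable $H$. We have $0\le\Phi\le1$, and $\Phi_D=1$ on $\{D\le T\}=\{g>t\}$.

Bounded $\bG$-predictable integrands agree with $\bF$-predictable ones on $\oc{0,\tau}$. So convergence in the \'Emery topology of $\bF$ implies convergence of the stopped processes in that of $\bG$. Applied to the truncations of $H$, this shows that $H$ is $S^\tau$-integrable in $\bG$, with integral $(H\cdot S)^\tau$. The event $\Gamma:=\{\tau>t,\ \Phi_t<1\}$ has probability $\EE[Z_t;\Phi_t<1]>0$, and $D\le\tau$ on it. The gains of the strategy $H\ind_\Gamma\ind_{\oc{t,D}}$ are bounded below by $-1$, vanish off $\Gamma$, and end at or above $1-\Phi_t>0$ on $\Gamma$. This is an arbitrage.

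Conversely, assume \eqref{eq:fixed}. Since \naone\ holds for $(\bG,S^\tau)$, it remains to exclude arbitrage. Let $X\in\X(\bG,S^\tau)$ satisfy $X_0=1$ and $X_\tau\ge1$. It suffices to prove that $X\ge1$. Indeed, then $1+n(X-1)\in\X(\bG,S^\tau)$ for every $n$, and \naone\ forces $X_\tau=1$.

Write $X=1+H\cdot S^\tau$. From $X=X_-+(H,\Delta S)$ on $\oc{0,\tau}$, we see that $X$ agrees on $\cc{0,\tau}$ with an $\bF$-optional process $X'\ge0$. Fix $t$ and a measure in $\mathcal M$. Since $g$, $\eta$ and $\{Z>0\}$ do not depend on the choice of equivalent measure, we may take that measure to be $\PP$.

From $X'_\tau\ge1$ we get, almost surely, $X'\ge1$ $\ud A$-a.e. Consider the event $\{\tau>t\}$, on which $D:=D_t\le\tau$. If $D=\tau$, then $X_D\ge1$. If $D<\tau$, then $\ud A$ charges every interval $[D,D+u]$, $u>0$, so $X_D\ge1$ by right-continuity. Hence, for $\Gamma\in\F_t$, \eqref{eq:KL} and \eqref{eq:defl} give
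\begin{equation}\label{eq:super}
\EE\big[X'_t(1-K_t);\Gamma\cap\{L_t>0\}\big]=\EE\big[X_t/L_t;\Gamma\cap\{\tau>t\}\big]\ge\EE\big[1/L_D;\Gamma\cap\{\tau>t\}\big].
\end{equation}
Now work on $\{D\le T\}$. There $L_D>0$, since otherwise $A$ would be constant on $[t,T]$. Also, neither $\ud A$ nor $\ud K$ charges $\oo{t,D}$, and $\tau$ does not fall in this interval. Therefore
\[
\PP[\tau>t\mid\F_D]=Z_D+A_D-A_t=L_D(1-K_D)+L_D(K_D-K_t)=L_D(1-K_t).
\]
So the right side of \eqref{eq:super} equals $\EE[1-K_t;\Gamma\cap\{g>t\}]$. It follows that $X'_t\ge\PP[g>t\mid\F_t]$ on $\{Z_t>0\}$. Taking the essential supremum over $\mathcal M$ and using \eqref{eq:fixed}, we obtain $X_t\ge1$ on $\{\tau>t\}$. On $\{\tau\le t\}$ we have $X_t=X_\tau\ge1$. Right-continuity completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
(1)~$\Rightarrow$~(2) is clear.

(2)~$\Rightarrow$~(3). If $\PP[\eta<\infty]>0$, then \cite[Theorem 1.7(2)]{AFK} provides a nonnegative local martingale $S$ for which even \naone\ fails for $(\bG,S^\tau)$. If $\PP[g<\zeta]>0$, choose $t$ with $\PP[g\le t<\zeta]>0$, and let $S:=m^B$ for $B:=\{g\le t\}$. Then $S_\tau=0$ on $\{\tau>t\}$ by Lemma~\ref{lem:g}, while $\PP[\tau>t,\ S_t>0]=\EE[Z_t;S_t>0]>0$. So a short position on $\oc{t,\tau}$ is an arbitrage.

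(3)~$\Rightarrow$~(4). We replace $\ud A$ by an equivalent adapted random measure of total mass exactly one. Let $\zeta_n:=\inf\{t:Z_t<1/n\}$, so that $\zeta_n\uparrow\zeta$. Choose constants $c_n>0$ with $\PP[0<c_n(A_T-A_{\zeta_n})<1]\le2^{-n}$, and put
\[
h:=1+\sum_nc_n\ind_{\oc{\zeta_n,T}},\qquad\Theta_t:=\int_{[0,t]}h_s\,\ud A_s,\qquad\Theta_{0-}:=0.
\]
Both processes are finite on $\co{0,\zeta}$. There are two cases.

On $\{\Delta A_\zeta>0\}$, either $\zeta=0$ or $Z_{\zeta-}>0$. Then $\zeta_n=\zeta$ for large $n$, and $\Theta_{\zeta-}<\infty$.

On $\{\Delta A_\zeta=0\}$, we have $\zeta>0$, because $Z_0+A_0=1$. As $\eta=\infty$, also $Z_{\zeta-}=0$. Hence $\zeta_n<\zeta=g$, and so $A_T-A_{\zeta_n}>0$, for every $n$. Since $A_{\zeta-}=A_T$, the Borel--Cantelli lemma gives $\Theta_{\zeta-}\ge\sum_nc_n(A_T-A_{\zeta_n})=\infty$.

Define $\widehat K:=1-\exp(-\Theta)$ on $\co{0,\zeta}$ and $\widehat K:=1$ on $\cc{\zeta,T}$, with $\widehat K_{0-}:=0$. The measures $\ud\widehat K$ and $\ud A$ are equivalent on $\co{0,\zeta}$, and neither charges $\oc{\zeta,T}$. By the two cases above, $\widehat K$ jumps at $\zeta$ exactly when $A$ does. Thus $\ud\widehat K=\kappa\,\ud A$ for a strictly positive $\bF$-optional process $\kappa$. Since $\EE[\kappa_\tau]=\EE[\widehat K_T]=1$, the formula $\ud\QQ:=\kappa_\tau\,\ud\PP$ defines a probability $\QQ\sim\PP$.

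Let $M$ be a martingale on $(\Omega,\bF,\PP)$; by linearity we may take $M\ge0$. Let $\sigma\le T$ be a $\bG$-stopping time, and let $\sigma'\le T$ be an $\bF$-stopping time with $\sigma\wedge\tau=\sigma'\wedge\tau$. The optional projection of the constant process $M_{\sigma'}$ is $M^{\sigma'}$, so
\[
\EE_\QQ[M_{\sigma\wedge\tau}]=\EE\Big[\int_{[0,T]}M_{\sigma'\wedge s}\,\ud\widehat K_s\Big]=\EE[M_{\sigma'}\widehat K_T]=\EE[M_0].
\]
The value does not depend on $\sigma$. Hence $M^\tau$ is a martingale on $(\Omega,\bG,\QQ)$.

(4)~$\Rightarrow$~(1). Let $Y$ be the $\bF$-density process, with respect to $\PP$, of an equivalent local martingale measure for $S$. By (4) and localisation, $Y^\tau$ is a strictly positive martingale and $Y^\tau S^\tau$ is a local martingale on $(\Omega,\bG,\QQ)$. The probability with density $Y_\tau/\EE_\QQ[Y_\tau]$ with respect to $\QQ$ is therefore an equivalent local martingale measure for $S^\tau$ in $\bG$.
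\end{proof}

\end{document}
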